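\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title{The remainder in the super Weil-Petersson expansion\\
and the growth of its coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a complete large-genus expansion of super Weil-Petersson volumes
that is uniform in the number of boundaries, in their lengths, and in the
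order of truncation, and we determine its remainder asymptotically. Once
\(g\) exceeds an absolute constant, the partial sums are alternately upper
and lower bounds, and the remainder after \(K\) terms is
\(1-K/(2g-2)+O(g^{-1/2})\) times the first omitted term. The best truncation
has relative error between \(c\,4^{-g}\) and \(C\sqrt g\,4^{-g}\). The same
holds for every coefficient of the volume polynomial. For a fixed number
\(n\) of cusps we obtain a closed formula for the coefficients \(d_n^r\) of
the expansion in \(1/g\), and prove for all \(r\) the patterns that Huang,
Liu and Xu observed for \(r\leq4\). Finally, we show that this expansion
diverges, with
\(d_n^r\sim-4\pi^{-5/2}\Gamma(r-\frac12)(\log4)^{1/2-r}\).
\end{abstract}

\tableofcontents

\section{Introduction}

The volumes of moduli spaces of super Riemann surfaces were studied by
Stanford and Witten \cite{SW} in connection with JT supergravity. Norbury
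\cite{N1,N2} expressed them through his classes
\(\Theta_{g,n}\in H^{4g-4+2n}(\overline{\mathcal M}_{g,n},\mathbb Q)\). Up
to normalization, they are
\[
 V^\Theta_{g,n}(L)=\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}
 \exp\Bigl(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Bigr),
 \qquad L=(L_1,\ldots,L_n).
\]
This is a polynomial of degree \(g-1\) in the \(L_i^2\). Its value at
\(L=0\) is the cusp volume \(V^\Theta_{g,n}\). Throughout the paper,
\[
 N=2g-2,\qquad X=2g-2+n,\qquad q=\pi^{-1}.
\]

Huang \cite{Huang} proved the super analogue of the Mirzakhani--Zograf
expansion \cite{MZ} up to a constant factor. Huang, Liu and Xu \cite{HLX}
then showed that this factor is \(\pi^{-9/2}\).

\begin{theorem}[{\cite{Huang,HLX}}]\label{thm:known}
There are polynomials \(d_n^r\in\mathbb Q[n,q]\) such that, for fixed \(n\)
and \(g\to\infty\),
\begin{equation}\label{eq:known}
 V^\Theta_{g,n}\sim\frac{\Gamma(X)\,\pi^{2g+n-9/2}}{2^n\sqrt g}
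 \Bigl(1+\sum_{r\geq1}\frac{d_n^r}{g^r}\Bigr).
\end{equation}
\end{theorem}

The leading term remains valid for \(n=o(\sqrt g)\) \cite{Huang}. For fixed
\(n\) and \(\sum L_i=o(\sqrt g)\), the boundaries multiply it by
\(\prod\sinh(L_i/4)/(L_i/4)\), and this fails in general at the scale
\(\sqrt g\) \cite{HLX}.

Matrix models predict more. Extending a formula of \cite{SW},
Griguolo, Papalini, Russo and Seminara \cite[(2.1)--(2.8)]{GPRS} proposed an
expansion in contour integrals for arbitrary lengths and wrote down its
first two terms. See \cite{OS,EGGLS,JR} for related instanton computations.
For the Br\'ezin--Gross--Witten (BGW) numbers, which contain no
\(\kappa_1\), there is an all-order expansion for fixed \(n\) \cite{EGGGL}
and a uniform leading term \cite{GNYZ}. For ordinary Weil-Petersson volumes
with cusps, Wang et al.\ \cite{Wang} proved an expansion uniform in \(n\),
with relative error \(O(e^{-ag})\) for an unspecified \(a>0\).

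We prove an expansion of the super volumes with no restriction on \(n\) or
\(L\), and find its remainder at every order. Its terms are built from
volumes of lower genus. For \(k\geq1\) and \(I\subset\{1,\ldots,n\}\), define
a polynomial in \(1/z\) by
\[
 \Omega_k(z;L_I)=\sum_{\substack{h,m\geq1\\2h-2+m=k}}\frac{4^{h-1+m}}{m!}
 \int_{\mathbb R_+^m}e^{-z(\ell_1+\cdots+\ell_m)}\,
 V^\Theta_{h,m+|I|}(\ell,L_I)\,d\ell .
\]
With commuting variables satisfying \(\epsilon_i^2=0\), and
\(\epsilon_I=\prod_{i\in I}\epsilon_i\), set
\begin{equation}\label{eq:Psi}
 \sum_{k\geq0}\sum_I\hbar^k\epsilon_I\,\Psi_k(z;L_I)
 =\exp\sum_{k\geq1}\sum_I\hbar^k\epsilon_I\,\Omega_k(z;L_I).
\end{equation}
For example, \(\Psi_0=\delta_{I,\emptyset}\), \(\Psi_1=|I|!/(2z)\) and
\(\Psi_2=9(|I|+1)!/(8z^2)\). For \(0\leq k<N\), put
\begin{equation}\label{eq:Tk}
 T_k=\frac{4^{1-g}}{2\pi}\sum_I\Gamma(X-k-|I|)\Res_{z=0}\frac{dz}z\,
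 \Psi_k(z;L_I)\Bigl(\frac{2\pi}{\sin2\pi z}\Bigr)^{X-k-|I|}
 \prod_{i\notin I}\frac{\sinh L_iz}{L_i}.
\end{equation}
Only genera \(h\leq(k+1)/2\) enter \(T_k\). Up to the normalization
\((-1)^n2^{1-g}\), the two integrals of \cite{GPRS} are \(T_0\) and the
summand \(I=\emptyset\) of \(-T_1\).

\begin{theorem}[The expansion and its remainder]\label{thm:main}
There are absolute constants \(g_0,C,c>0\) with the following property. For
all \(g\geq g_0\), \(n\geq0\), \(L\in\mathbb R_{\geq0}^n\) and
\(0\leq K<N\),
\begin{equation}\label{eq:main}
 V^\Theta_{g,n}(L)=\sum_{k<K}(-1)^kT_k+(-1)^K\theta_KT_K,
\end{equation}
where
\begin{equation}\label{eq:theta}
 0<\theta_K<1,\qquad
 \Bigl|\theta_K-\Bigl(1-\frac KN\Bigr)\Bigr|\leq\frac C{\sqrt g},
\end{equation}
and
\begin{equation}\label{eq:size}
 \frac c{\sqrt{K+1}}\binom NK^{-1}\leq\frac{T_K}{V^\Theta_{g,n}(L)}
 \leq C\binom NK^{-1}.
\end{equation}
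The same statements hold if \(V^\Theta_{g,n}(L)\) and the \(T_k\) are
replaced by their coefficients of \(\prod L_i^{2d_i}\), for any \(d_i\geq0\)
with \(\sum d_i\leq g-1\).
\end{theorem}

The last sentence covers all the intersection numbers
\(\int\Theta_{g,n}\kappa_1^m\prod\psi_i^{d_i}\). Since the estimates are
two-sided, they also determine the best exponential accuracy of the
expansion.

\begin{corollary}[Optimal truncation]\label{cor:optimal}
In the setting of Theorem~\ref{thm:main}, the partial sum with \(K=g-1\)
terms has relative error \(O(\sqrt g\,4^{-g})\), and every partial sum has
relative error at least \(c\,4^{-g}\). Adding half of the next term to the
sum with \(K=g-1\) reduces the relative error to \(O(g^{-1/2}4^{-g})\).
\end{corollary}

For fixed \(n\) and \(L=0\), Theorem~\ref{thm:main} gives an independent
proof of Theorem~\ref{thm:known}, together with the closed formula
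\eqref{eq:closed} for all the \(d_n^r\). In \cite{HLX} it is shown that
\(\deg_qd_n^r\leq2r+2\lfloor r/2\rfloor\). The exact degree and the
identities \eqref{eq:patterns} below are observed there for \(r\leq4\) and
left open in general.

\begin{theorem}[Structure of the coefficients]\label{thm:structure}
For every \(r\geq1\), the polynomial \(d_n^r\in\mathbb Q[n,q]\) has degree
\(2r\) in \(q\), and
\begin{equation}\label{eq:patterns}
 [q^{2r}]d_n^r=\frac{(-1)^r}{r!}\prod_{i=1}^{2r}(n-i),\qquad
 [q^{2r-1}]d_n^r=\frac{(-1)^r}{2(r-1)!}\prod_{i=2}^{2r-1}(n-i).
\end{equation}
For \(r<e\leq2r\), the polynomial \([q^e]d_n^r\) is divisible by
\(\prod_{i=2r-e+1}^e(n-i)\).
\end{theorem}

\begin{theorem}[Growth of the coefficients]\label{thm:growth}
For every fixed \(n\geq0\), as \(r\to\infty\),
\[
 d_n^r=-\frac4{\pi^{5/2}}\,\frac{\Gamma(r-\frac12)}{(\log4)^{r-1/2}}
 \bigl(1+O_n(r^{-1/2})\bigr).
\]
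In particular, the series in \eqref{eq:known} diverges for every \(g\).
\end{theorem}

The proof writes the BGW tau-function as an ordered product of exponentials
of vertex operator modes. The Virasoro constraints carry this product
exactly to the super Weil-Petersson point, whereas \cite{HLX} transports the
leading amplitude. The outcome is the finite formula \eqref{eq:exact}, a sum
over partitions of \(2g-2\). We estimate its terms coefficientwise in the
Laurent coefficients of a single series, so \(n\) and \(L\) never enter the
estimates.

Several ingredients come from earlier work. The form of \eqref{eq:Tk} is the
one suggested by the one-eigenvalue instanton \cite{SW,GPRS,EGGLS}. The
large-order behaviour of Bessel series was applied to BGW numbers in
\cite{EGGGL}. Inverse factorial expansions of late terms and the rule of
adding half the least term are classical \cite{Dingle}, and
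Lemma~\ref{lem:factorial} is a variant of estimates of Bender \cite{Bender}.

Sections~\ref{sec:setup}--\ref{sec:transport} establish the exact formula,
and Sections~\ref{sec:estimates} and~\ref{sec:remainder} prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:optimal}.
Theorems~\ref{thm:structure} and~\ref{thm:growth} are proved in
Sections~\ref{sec:closed} and~\ref{sec:growth}. We have not computed
\(g_0\). The examples in the appendix are consistent with \(0<\theta_K<1\)
for all \(g\geq2\), but we do not prove this. Before
Section~\ref{sec:closed}, implied constants are absolute unless indicated.

\section{Shifted BGW series and vertex operators}\label{sec:setup}

Write \(\partial_m=\partial/\partial t_m\), \(\deg t_m=m\),
\(\xi(z)=\sum_{m\text{ odd}}t_mz^m\) and \(\langle f\rangle=f|_{t=0}\). On
\(\mathbb C[t_1,t_2,\ldots]\) consider the KdV vertex operator and the
current
\[
 \cV(z)=\sum_{a\in\mathbb Z}\cV_az^a
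 =e^{\xi(z)}\exp\Bigl(-4\sum_{m\text{ odd}}\frac{z^{-m}}m\partial_m\Bigr),
 \qquad \cJ(z)=\sum_{a\text{ odd}}\cJ_az^a,
\]
where \(\cJ_a=at_a\) and \(\cJ_{-a}=4\partial_a\) for all \(a>0\), and
\(\cJ_0=0\). Both \(\cV_a\) and \(\cJ_a\) raise the degree by \(a\). Normal
ordering gives
\begin{equation}\label{eq:OPE}
 \langle\cV(z)\cV(v)f\rangle=\Bigl(\frac{z-v}{z+v}\Bigr)^2
 f\big|_{t_m=-4(z^{-m}+v^{-m})/m}
\end{equation}
for a polynomial \(f\) in the odd times, with the prefactor expanded in
\(v/z\). In particular, \(\langle\cV_{-a}\cV_a1\rangle=4a(-1)^a\) for
\(a\geq1\).

Identify the Schur function \(s_\nu\) in the power sums \(mt_m/2\) with the
wedge \(w^{\nu_1}\wedge w^{\nu_2-1}\wedge\cdots\). The boson--fermion
correspondence \cite[Lectures~5 and~6]{KR} gives
\begin{equation}\label{eq:BF}
 \cJ_a=2\sum_jE_{j+a,j},\qquad
 \cV_a=\delta_{a,0}+2\sum_j(-1)^jE_{j+a,j}.
\end{equation}
Here \(E_{ij}\) replaces the factor \(w^j\) by \(w^i\), and \(E_{jj}\) is
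shifted by a constant so that it annihilates \(1\).

\begin{lemma}[Matrix elements]\label{lem:matrix}
For \(1\leq i\leq r\), let \(\cX^i_a=\alpha^i\cV_a+\beta^i\cJ_a\) with real
coefficients, and put \(\|\cX^i\|=2(|\alpha^i|+|\beta^i|)\). Then
\[
 |\langle\cX^1_{a_1}\cdots\cX^r_{a_r}1\rangle|
 \leq(2r-3)!!\prod_{i=1}^r\|\cX^i\|\prod_{i=2}^r\max(a_i,1).
\]
\end{lemma}

\begin{proof}
After \(d\) operators have acted on \(1\), each wedge that occurs has at
most \(d\) positive exponents and omits at most \(d\) nonpositive ones.
Suppose that \(a\ne0\) and \(E_{j+a,j}\) does not annihilate it. Then
\(j>0\), or \(j+a\leq0\), or \(j\leq0<j+a\). These cases allow at most
\(d\), \(d\) and \(\max(a,0)\) values of \(j\). For \(a=0\), the eigenvalue
of \(\cV_0\) has modulus at most \(1+4d\). So the next operator \(\cX_a\)
multiplies the \(\ell^1\) norm in the Schur basis by at most
\(\|\cX\|(2d+1)\max(a,1)\). Use this for \(i=r,\ldots,2\). For the leftmost
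operator, use \(|\langle\cX_as_\nu\rangle|\leq\|\cX\|\).
\end{proof}

With \(\langle\prod\tau_{d_i}\rangle_g^\Theta=\int\Theta_{g,n}\prod\psi_i^{d_i}\),
define a function \(F_g\) of an odd series \(S(z)=\sum S_mz^m\) by
\[
 F_g(z-\xi)=4^{g-1}\Bigl\langle\exp\sum_{d\geq0}(2d+1)!!\,t_{2d+1}\tau_d
 \Bigr\rangle_g^\Theta .
\]
Adding \(\tau_0\) to \(m\) insertions multiplies a bracket by \(2g-2+m\).
Hence \(F_1=-\frac18\log S_1\), and for \(g\geq2\) the function \(F_g\) is a
polynomial in \(S_1^{-1},S_3,\ldots,S_{2g-1}\), homogeneous of degree
\(2-2g\) in \(S\). By \cite{CGG}, the series
\(Z=\exp\sum_{g\geq1}F_g(z-\xi)\) is the BGW tau-function. We use three
known facts.

\begin{enumerate}
\item[(I)] For odd \(m\geq3\), the Virasoro constraint
\(\partial_mZ=\cL_mZ\) holds \cite{Alex,DN}, where
\[
 \cL_m=\sum_aat_a\partial_{a+m-1}+2\sum_{a+b=m-1}\partial_a\partial_b
 \qquad(a,b\text{ positive and odd}).
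\]
\item[(II)] One has \(Z=\Phi_0\wedge\Phi_1\wedge\cdots\), where
\[
 \Phi_j=w^{-j}\sum_{k\geq0}a_k(j)w^k,\qquad
 a_k(j)=\frac{(\frac12-j)_k(\frac12+j)_k}{k!},
\]
and \(w^{-2}\Phi_j=\Phi_{j+2}+4(j+1)\Phi_{j+1}\). This is due to \cite{MMS}.
See \cite[Section~2]{Alex}, with \(\hbar=4\), \(w=1/\lambda\) and times
\(t_m/2\).
\item[(III)] The polynomial \(V^\Theta_{g,n}(L)\) has nonnegative
coefficients, and
\[
 4^{g-1}V^\Theta_{g,n}(L)=[\epsilon_1\cdots\epsilon_n]F_g(S_\epsilon),\qquad
 S_\epsilon(z)=\frac{\sin2\pi z}{2\pi}-\sum_i\epsilon_i\frac{\sinh L_iz}{L_i}.
\]
The identity is the usual replacement of \(e^{2\pi^2\kappa_1}\) by the
shifts \(-(-2\pi^2)^k/k!\) of the coefficients of \(\tau_k\), \(k\geq1\). See
\cite{N2} and \cite[Sections~2 and~5]{HLX}.
\end{enumerate}

For an odd series \(S\) with \(S_1\ne0\), put
\[
 Z_S=\exp\Bigl(\sum_{g\geq1}\hbar^{2g-2}F_g(S-\hbar\xi)-F_1(S)\Bigr).
\]
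Its coefficient of \(\hbar^k\) is a polynomial in \(t\) of degree at most
\(k\), and \(\log\langle Z_S\rangle=\sum_{g\geq2}\hbar^{2g-2}F_g(S)\). Define
\begin{equation}\label{eq:universal}
 \frac{\langle\cV(z)Z_S\rangle}{\langle Z_S\rangle}
 =\sum_{k\geq0}(-\hbar)^k\Psi^S_k(z),\qquad
 \cT_k(S)=\frac{\Gamma(N-k)}{2\pi}[z^0]\,S(z)^{k-N}\Psi_k^S(z).
\end{equation}
For \(k\geq1\), \(\Psi_k^S\) is a polynomial in \(1/z\) without constant
term. The numerator in \eqref{eq:universal} is \(Z_S\) evaluated at
\(\xi(v)=-4\int_0^\infty e^{-z\ell}\ell^{-1}\sinh(\ell v)\,d\ell\). Taylor's
formula and (III) therefore give
\([\epsilon_I]\Psi_k^{S_\epsilon}=\Psi_k(z;L_I)\). By the Leibniz rule,
\begin{equation}\label{eq:specialize}
 4^{g-1}T_k=[\epsilon_1\cdots\epsilon_n]\,\cT_k(S_\epsilon).
\end{equation}

\section{An ordered product at the BGW point}\label{sec:product}

\begin{lemma}[Factorial sums]\label{lem:factorial}
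Fix \(B>0\), \(J\geq1\) and \(p\in\{0,1\}\), and let
\(\omega(x)=\Gamma(x+p)\). Give a composition \((k_1,\ldots,k_r)\) of \(k\)
the weight \(B^r\prod\omega(k_i)\). With constants depending on \(B\) and
\(J\), the total weight is
\begin{enumerate}
\item[(a)] \(O(\omega(k)/k)\) for the compositions with \(r\geq2\), and hence
\(O(\omega(k))\) for all compositions;
\item[(b)] \(O(\omega(k/2)^2/k)\) for those with \(r\geq3\) and all parts at
most \(k/2\);
\item[(c)] \(O(\omega(k)k^{-J})\) for those with all parts at most \(k-J\).
\end{enumerate}
\end{lemma}

\begin{proof}
By log-convexity, \(\omega(i)\omega(k-i)\) decreases for \(i\leq k/2\).
Separating the first term gives
\begin{equation}\label{eq:convolution}
 \sum_{J\leq i\leq k/2}\omega(i)\omega(k-i)=O_J(\omega(k-J)).
\end{equation}
The case \(J=1\) and induction on \(r\) bound the weight of the compositions
with \(r\) parts by \(C^r\omega(k-r+1)\). For \(r\geq2\) this is at most
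\(C^r\omega(k-1)/(r-2)!\), which proves (a).

For (b) we may assume \(k\geq18\). Single out the first part at which the
partial sum reaches \(k/2\). This part and the blocks on either side of it
have sizes at most \(k/2\). By (a), a block of size \(i\geq1\) has total
weight \(O(\omega(i))\). Let \(e\leq k/3\) be the smallest of the three
sizes. If \(e=0\), the composition is the part \(k/2\) followed by a block
of size \(k/2\) with at least two parts, and (a) applies. If \(e\geq1\),
there are \(O(e)\) choices of sizes, each of weight
\(O(\omega(e)\omega(k/2-e)\omega(k/2))\) by log-convexity. This is
\(O(k^{-\min(e,3)}\omega(k/2)^2)\), and summing over \(e\) proves (b).

By (a) and \eqref{eq:convolution}, the compositions having a part
\(k-i>k/2\), with \(i\geq1\), have weight \(O(\omega(i)\omega(k-i))\). So
(c) follows from \eqref{eq:convolution} and (b).
\end{proof}

We shall also need
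\begin{equation}\label{eq:small}
 \sum_{1\leq i<k/2}i!\,\Gamma\Bigl(\frac{k-i}2\Bigr)^2
 =O\bigl(\Gamma(k/2)^2/k\bigr).
\end{equation}
Indeed, the summand is log-convex in \(i\). Relative to \(\Gamma(k/2)^2\), it
is \(O(k^{-1})\) at \(i=1\), is \(O(k^{-2})\) at \(i=2\), and is
exponentially small at \(i=k/2\).

\begin{proposition}[Ordered product]\label{prop:product}
There are operators \(y_M=\alpha_M\cV_M+\beta_M\cJ_M\) with rational
coefficients, and with \(\beta_M=0\) for even \(M\), such that
\(Z=\cdots e^{y_3}e^{y_2}e^{y_1}1\). Moreover,
\begin{equation}\label{eq:Delta}
 \Delta_M:=y_M-\frac{\Gamma(M)}{2\pi}\cV_M
 \qquad\text{satisfies}\qquad
 \|\Delta_M\|=O\bigl(\Gamma(M/2)^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
An operator on \(\mathbb R((w))\) that is homogeneous of degree \(M\geq1\)
and commutes with \(w^2\) has the form
\(w^j\mapsto2(\beta+(-1)^j\alpha)w^{j+M}\). By \eqref{eq:BF}, its action on
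wedges as a derivation is \(\alpha\cV_M+\beta\cJ_M\). In this proof we use
the same symbol for both, and take products on \(\mathbb R((w))\). For these
products the norm \(2(|\alpha|+|\beta|)=\max|2(\beta\pm\alpha)|\) is
submultiplicative.

Let \(\gamma=1+\sum_{M\geq1}\gamma_M\) be the operator commuting with \(w^2\)
that sends \(1\) to \(\Phi_0\) and \(w^{-1}\) to \(\Phi_1\). By (II), the
vectors \(\gamma w^{-j}\) and \(\Phi_j\) differ by a unitriangular change of
basis, so \(Z=\gamma1\wedge\gamma w^{-1}\wedge\cdots\). Define \(y_M\)
recursively by \(\gamma=\cdots e^{y_2}e^{y_1}\), that is,
\begin{equation}\label{eq:gamma}
 \gamma_M=\sum_{\lambda\vdash M}
 \frac{y_{\lambda_1}\cdots y_{\lambda_r}}{|\Aut\lambda|},
 \qquad\lambda_1\geq\cdots\geq\lambda_r .
\end{equation}
This gives the product formula. For even \(M\), the operator \(\cJ_M=Mt_M\)
commutes with all the factors. Since \(Z\) does not depend on even times,
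\(\beta_M=0\).

Next we bound \(y_M\). Put \(G(x)=\sum_{M\geq1}\|\gamma_M\|x^M\), and note
that \(\|\gamma_M\|=O(\Gamma(M))\). By \eqref{eq:gamma} and induction,
\(\sum\|y_M\|x^M\) is majorized by the solution of \(u=G+(e^u-1-u)\). The
inverse function theorem expresses \(u\) as a convergent power series in
\(G\). Lemma~\ref{lem:factorial}(a) then gives \(\|y_M\|=O(\Gamma(M))\). Sort
\eqref{eq:gamma} by \(\lambda_1\), and apply Lemma~\ref{lem:factorial}(b) to
the terms with \(\lambda_1\leq M/2\) other than \(y_{M/2}^2/2\). We obtain
\begin{equation}\label{eq:gamma-y}
 \gamma_M=\sum_{0\leq i<M/2}y_{M-i}\gamma_i+O\bigl(\Gamma(M/2)^2\bigr).
\end{equation}

Let \(j\in\{0,1\}\), \(x>0\) and \(R\geq1\). The function
\(\sqrt{x/\pi}\,e^{x/2}K_j(x/2)\) differs from
\(\sum_{i<R}(-1)^ia_i(j)x^{-i}\) by at most \(|a_R(j)|x^{-R}\)
\cite[\S10.40(ii)]{DLMF}. Its integral against \(e^{-x}x^{M-1}dx\) is
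\cite[6.621.3]{GR}
\[
 \frac{\Gamma(M+\frac12-j)\Gamma(M+\frac12+j)}{M!}=(-1)^j\pi a_M(j).
\]
Taking \(R=\lceil M/2\rceil\), we find for \(M\geq2\) that
\[
 a_M(j)=\frac1\pi\sum_{0\leq i<M/2}(-1)^{i+j}\Gamma(M-i)a_i(j)
 +O\bigl(\Gamma(M/2)^2\bigr).
\]
Evaluation on \(1\) and \(w^{-1}\) shows that this is \eqref{eq:gamma-y} with
\(y_{M-i}\) replaced by \(\Gamma(M-i)\cV_{M-i}/(2\pi)\). Subtracting gives
\(\sum_{0\leq i<M/2}\Delta_{M-i}\gamma_i=O(\Gamma(M/2)^2)\). By
\eqref{eq:small}, the numbers \(e_M=\|\Delta_M\|/\Gamma(M/2)^2\) satisfy
\(e_M\leq C+CM^{-1}\max_{m<M}e_m\). Hence they are bounded.
\end{proof}

\section{Transport of the product}\label{sec:transport}

For an odd series \(S\) with \(S_1\ne0\), put \(H_{k,a}=[z^{-a}]S(z)^{-k}\).
This vanishes unless \(a\leq k\) and \(a\equiv k\pmod2\). Define
\[
 y_M[S]=[z^0]\,S(z)^{-M}\bigl(\alpha_M\cV(z)+\beta_M\cJ(z)\bigr)
 =\sum_{a\leq M}H_{M,a}(\alpha_M\cV_a+\beta_M\cJ_a).
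\]
The sum is finite on each polynomial.

\begin{proposition}[Exact transport]\label{prop:transport}
For every such \(S\),
\[
 Z_S=\cdots e^{\hbar^3y_3[S]}e^{\hbar^2y_2[S]}e^{\hbar y_1[S]}1 .
\]
\end{proposition}

\begin{proof}
We use the standard interpretation of the Virasoro constraints as changes of
the coordinate \(z\). Both sides are unchanged when \(S\) and \(\hbar\) are
multiplied by the same constant, so assume \(S_1=1\). For \(S=z\), the claim
is Proposition~\ref{prop:product} with \(t_m\) replaced by \(\hbar^mt_m\).

For odd \(m\geq3\), let \(\nabla_m\) denote differentiation with respect to
\(S\) in the direction \(z^mS'(z)\). Separate (I) by genus and evaluate it at
\(S-\hbar\xi\). This gives \(\nabla_mZ_S=-\cL_mZ_S\).

On the other hand, for \(\cX=\cV\) and \(\cX=\cJ\),
\[
 [\cL_m,\cX(z)]=z\partial_z\bigl(z^{m-1}\cX(z)\bigr).
\]
For \(\cJ\) this reads \([\cL_m,\cJ_a]=a\cJ_{a-m+1}\). For \(\cV\), both
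sides are obtained by inserting
\(z^{m-1}\bigl(z\xi'(z)+m-1+4\sum_{b\text{ odd}}z^{-b}\partial_b\bigr)\)
between the two exponentials. Integration by parts in the constant term
yields \(\nabla_my_M[S]=-[\cL_m,y_M[S]]\). Since \(\cL_m1=0\), the product
also satisfies \(\nabla_mf=-\cL_mf\).

Along the path \(S^u=z+u(S-z)\) we can write
\(\partial_uS^u=\sum_{m\geq3}v_m(u)z^m\partial_zS^u\), with polynomials
\(v_m\). Both sides therefore solve \(\partial_uf=-\sum v_m(u)\cL_mf\). At
each order in \(\hbar\) this is a finite linear system, and the two
solutions agree at \(u=0\).
\end{proof}

Let \(\mathbf Z\) be the product above with each \(\hbar^M\) replaced by an
independent variable \(\hbar_M\). For a partition \(\lambda\), let
\(\cC_{\lambda,0}\) be the coefficient of \(\prod\hbar_{\lambda_i}\) in
\(\log\langle\mathbf Z\rangle\). For \(a\geq1\), let \(\cC_{\lambda,a}\) be
the same coefficient in
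\(\langle\cV_{-a}\mathbf Z\rangle/\langle\mathbf Z\rangle\).
Proposition~\ref{prop:transport} gives the finite formulas
\begin{equation}\label{eq:exact}
 F_g(S)=\sum_{\lambda\vdash N}\cC_{\lambda,0}\quad(g\geq2),\qquad
 (-1)^k[z^{-a}]\Psi_k^S=\sum_{\lambda\vdash k}\cC_{\lambda,a}\quad(a\geq1).
\end{equation}

\section{Uniform estimates}\label{sec:estimates}

Regard the Laurent coefficients \(c_a=H_{1,a}\) of \(1/S\), for
\(a=1,-1,-3,\ldots\), as independent variables. Then
\[
 H_{k,a}=\sum_{x_1+\cdots+x_k=a}c_{x_1}\cdots c_{x_k},
\]
and all quantities in \eqref{eq:exact} are polynomials in the \(c_a\). In
this section, \(P\preceq Q\) means that each coefficient of \(P\) is bounded
in modulus by the corresponding coefficient of \(Q\), and \(P=O(Q)\) means
\(P\preceq CQ\).

\begin{lemma}[Contribution of a partition]\label{lem:partition}
If \(\lambda\vdash k\) has \(r\) parts and \(a\geq0\), then
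\[
 \cC_{\lambda,a}\preceq\frac{4^rr!}{|\Aut\lambda|}\,
 \frac{\max(a,1)}{\lambda_1}\prod_{i=1}^r\lambda_i\|y_{\lambda_i}\|\cdot H_{k,a}.
\]
This holds for arbitrary real values of the coefficients of the \(y_M\).
\end{lemma}

\begin{proof}
Expand \(y_{\lambda_1}[S]\cdots y_{\lambda_r}[S]1\) into modes
\(a_i\leq\lambda_i\). In its component of degree \(a\) we have \(\sum a_i=a\)
and \(a_2+\cdots+a_r\geq0\), so \(a_1\leq a\). Also
\(\sum\prod H_{\lambda_i,a_i}=H_{k,a}\), the sum being over all modes with
total \(a\). By Lemma~\ref{lem:matrix}, the coefficients of
\(\langle\mathbf Z\rangle\) and \(\langle\cV_{-a}\mathbf Z\rangle\) satisfy
the stated bound with \(2^r\) in place of \(4^r\).

Now expand the logarithm or the reciprocal in powers of
\(\langle\mathbf Z\rangle-1\). The numerical coefficients have modulus at
most one. The factor \(r!/|\Aut\lambda|\) counts the compositions that
rearrange \(\lambda\), and each of them can be cut into consecutive blocks
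in \(2^{r-1}\) ways. Some block contains \(\lambda_1\) and supplies the
factor \(1/\lambda_1\). Finally, \(H_{i,a}H_{j,0}\preceq H_{i+j,a}\).
\end{proof}

We record two consequences. Since \(\|y_M\|=O(\Gamma(M))\) and
\(\lambda_1\geq k/r\), the first is:
\begin{enumerate}
\item[(A)] The sum of \(\cC_{\lambda,a}\) over any set of partitions of \(k\)
is majorized by \(k^{-1}\max(a,1)H_{k,a}\) times the total weight of their
rearrangements in Lemma~\ref{lem:factorial}, with \(p=1\) and an absolute
\(B\).
\end{enumerate}
If \(\lambda_1=k-i>k/2\), then \(\cC_{\lambda,a}\) is linear in \(y_{k-i}\).
Substitute \(\Delta_{k-i}\) for \(y_{k-i}\) and sum over the other parts. By
Lemmas~\ref{lem:partition} and~\ref{lem:factorial}(a), the result is
\(O(i!\,\|\Delta_{k-i}\|\max(a,1)H_{k,a})\). With \eqref{eq:small} and
\eqref{eq:Delta}, this gives the second:
\begin{enumerate}
\item[(B)] Replacing \(y_{\lambda_1}\) by
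\(\Gamma(\lambda_1)\cV_{\lambda_1}/(2\pi)\) in the terms with
\(\lambda_1>k/2\) causes a total error
\(O(\Gamma(k/2)^2\max(a,1)H_{k,a})\).
\end{enumerate}

For \(1\leq k<N\), put \(D_k=\sum_{a\geq1}aH_{k,a}H_{N-k,-a}\).

\begin{proposition}[Truncation in the middle]\label{prop:middle}
For \(g\geq2\) and \(M=N/2\),
\[
 F_g(S)=\sum_{k<M}(-1)^k\cT_k(S)
 +\frac{(-1)^M}2\,\frac{\Gamma(M)^2}{\pi^2}D_M
 +O\bigl(\Gamma(M)^2H_{N,0}\bigr).
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:exact}. For \(k<M\), the partitions with \(\lambda_1=N-k\)
contribute \([\hbar^k]\langle y_{N-k}[S]Z_S\rangle/\langle Z_S\rangle\),
because the largest part stands on the left of the ordered product. The
replacement (B) turns this into \((-1)^k\cT_k(S)\), with an admissible total
error.

With \(\cX_a=\alpha_M\cV_a+\beta_M\cJ_a\), the partition \((M,M)\)
contributes
\[
 \frac12\sum_{1\leq a\leq M}H_{M,a}H_{M,-a}\langle\cX_{-a}\cX_a1\rangle .
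\]
Here \(a\equiv M\pmod2\). By \eqref{eq:OPE}, \eqref{eq:Delta} and
Lemma~\ref{lem:matrix}, the last factor is
\((-1)^Ma\,\Gamma(M)^2/\pi^2+O(\Gamma(M)^2)\).

Every other partition has at least three parts, all at most \(M\). By (A) and
Lemma~\ref{lem:factorial}(b), these contribute \(O(N^{-2}M!^2H_{N,0})\).
\end{proof}

Define \(Q_i(z,v)\) by
\[
 \sum_{i\geq0}\hbar^iQ_i(z,v)
 =\frac{\langle\cV(z)\cV(v)Z_S\rangle}{\langle Z_S\rangle}
 -\frac{\langle\cV(z)Z_S\rangle\langle\cV(v)Z_S\rangle}{\langle Z_S\rangle^2}.
\]
By \eqref{eq:OPE}, \((z+v)^2Q_i\) is a Laurent polynomial in \(z,v\), and
\(Q_0=-4zv/(z+v)^2\).

\begin{proposition}[Late terms]\label{prop:late}
For \(J\geq1\), \(k\geq2J-1\) and \(a\geq1\),
\begin{equation}\label{eq:late}
 (-1)^k[z^{-a}]\Psi_k^S=\sum_{i<J}\frac{\Gamma(k-i)}{2\pi}
 [z^{-a}v^0]\frac{Q_i(z,v)}{S(v)^{k-i}}
 +O_J\bigl(a\,\Gamma(k)k^{-J}H_{k,a}\bigr).
\end{equation}
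In particular, for \(1\leq k<N\),
\begin{equation}\label{eq:lateT}
 \cT_k(S)=\frac{\Gamma(k)\Gamma(N-k)}{\pi^2}\bigl(D_k+O(D_k/k)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
After the replacement (B), the partitions with \(\lambda_1=k-i\) in
\eqref{eq:exact} give the \(i\)th term of \eqref{eq:late}. Those with
\(\lambda_1\leq k-J\) are bounded by (A) and Lemma~\ref{lem:factorial}(c).
For \(J=1\) the main term is \((-1)^k(2/\pi)a\,\Gamma(k)H_{k,a}\), and
\eqref{eq:lateT} follows from \eqref{eq:universal}.
\end{proof}

\section{Proof of the remainder formula}\label{sec:remainder}

For a polynomial \(P\) in the \(c_a\), form
\(4^{1-g}[\epsilon_1\cdots\epsilon_n]P(S_\epsilon)\). Let \(\Lambda(P)\) be
either its value at a given \(L\), or its coefficient of a given monomial
\(\prod L_i^{2d_i}\) with \(\sum d_i\leq g-1\). We treat both cases together
and write \(V=\Lambda(F_g)\) and \(T_k=\Lambda(\cT_k)\), in agreement with
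(III) and \eqref{eq:specialize}.

The even Taylor coefficients of \(u/\sin u\) are positive. Hence
\(1/S_\epsilon\) has nonnegative coefficients in \(z,\epsilon,L\). It follows
that \(\Lambda\) is nonnegative on monomials, so it preserves the estimates
of Section~\ref{sec:estimates}. It also follows that
\(T_0=\Gamma(N)\Lambda(H_{N,0})/(2\pi)\) is positive. We may therefore define
a probability distribution
\[
 \Pr(x_1,\ldots,x_N)=\frac{\Lambda(c_{x_1}\cdots c_{x_N})}{\Lambda(H_{N,0})}
\]
on the sequences of odd integers \(x_i\leq1\) with sum zero. It is invariant
under permutations. Put \(W_k=x_1+\cdots+x_k\) and \(m_k=\EE\max(W_k,0)\).
Then \(\Lambda(D_k)=m_k\Lambda(H_{N,0})\), and \eqref{eq:lateT} becomes
\begin{equation}\label{eq:Tm}
 T_k=\frac2\pi\,\frac{\Gamma(k)\Gamma(N-k)}{\Gamma(N)}\,m_kT_0\,
 \bigl(1+O(k^{-1})\bigr).
\end{equation}

\begin{lemma}[Exchangeable sums]\label{lem:walk}
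For \(1\leq k<N\), we have \(m_k=m_{N-k}\), and \(m_k/k\) is nonincreasing
and at most one. For \(k\leq N/2\), we have \(m_k\geq\sqrt k/7\).
\end{lemma}

\begin{proof}
Exchangeability and \(W_N=0\) give \(\EE W_k=0\). Thus
\(m_k=\frac12\EE|W_k|=m_{N-k}\). The variable \(W_{k+1}/(k+1)\) is an average
of \(k+1\) variables distributed as \(W_k/k\), so convexity gives the
monotonicity. Also \(m_1\leq1\).

For \(k\leq N/2\), we have \(4m_k\geq\EE|\sum_{i\leq k}(x_i-x_{k+i})|\).
Multiplying the summands by independent random signs does not change the law
of this sum. Khintchine's inequality and the Cauchy--Schwarz inequality then
give \(4m_k\geq\sqrt{k/3}\,\EE|x_1-x_2|\). Finally,
\(\EE(x_2\mid x_1)=-x_1/(N-1)\), so \(\EE|x_1-x_2|\geq\EE|x_1|\geq1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write \(k^*=\min(k,N-k)\). We first claim that, for large \(g\),
\begin{equation}\label{eq:asymp}
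 T_k\asymp\frac{m_{k^*}}{k^*}\binom Nk^{-1}T_0\qquad(1\leq k<N).
\end{equation}
This follows from \eqref{eq:Tm}, except for the lower bound when \(k\) is
below an absolute constant. For such \(k\), note that \(\Psi_1^S=c_1/(2z)\).
By \eqref{eq:Psi} and (III), the difference \(\Psi_k^S-(\Psi_1^S)^k/k!\) has
nonnegative coefficients at \(S=S_\epsilon\). Hence
\[
 T_k\geq\frac{\Gamma(N-k)}{2^kk!\,\Gamma(N)}\Pr(x_1=\cdots=x_k=1)\,T_0 .
\]
At least half of the \(x_i\) equal one, so the probability is at least
\(\binom{N/2}k/\binom Nk\). This proves \eqref{eq:asymp}.

For \(1\leq k\leq N-2\), Lemma~\ref{lem:walk} gives
\[
 1-\frac1{N-k}\leq\frac{m_{k+1}}{m_k}\leq1+\frac1k .
\]
By \eqref{eq:Tm} and \eqref{eq:asymp}, the numbers \(kT_k\) and
\((N-k-1)T_{k+1}\) are therefore comparable, and their difference is
\(O(1/k^*)\) times either of them. Thus
\begin{equation}\label{eq:ratio}
 kT_k-(N-k-1)T_{k+1}=O(T_k+T_{k+1}).
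\end{equation}
This also holds for \(k=0\), by \eqref{eq:asymp}.

Define \(\theta_k\) by \eqref{eq:main}. Then
\begin{equation}\label{eq:step}
 (1-\theta_k)T_k=\theta_{k+1}T_{k+1}.
\end{equation}
Put \(E_k=(\theta_k-1+k/N)T_k\). By \eqref{eq:step} and \eqref{eq:ratio},
\begin{equation}\label{eq:E}
 E_k+E_{k+1}=\frac{kT_k-(N-k-1)T_{k+1}}N=O\Bigl(\frac{T_k+T_{k+1}}N\Bigr).
\end{equation}
At \(M=N/2\), we use Proposition~\ref{prop:middle}, equation \eqref{eq:Tm}
and the bounds \(\sqrt M/7\leq m_M\leq M\). They give
\begin{equation}\label{eq:EM}
 E_M=O\Bigl(\frac{\Gamma(M)^2}{\Gamma(N)}T_0\Bigr)=O(N^{-1/2}T_M).
\end{equation}

Let \(k\) lie between \(K\) and \(M\), inclusive. By \eqref{eq:asymp} and the
monotonicity in Lemma~\ref{lem:walk},
\(T_k\leq CT_K\binom NK/\binom Nk\). The quotients \(\binom NK/\binom Nk\)
are at most one. As long as \(|k-M|\geq\sqrt N\), each step towards \(M\)
multiplies them by at most \(1-N^{-1/2}\). Their sum is therefore
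\(O(\sqrt N)\). Summing \eqref{eq:E} with alternating signs between \(K\) and
\(M\), and using \eqref{eq:EM}, we get \(E_K=O(N^{-1/2}T_K)\). This is the
second assertion of \eqref{eq:theta}. In particular \(V\asymp T_0\), so
\eqref{eq:size} follows from \eqref{eq:asymp} and Lemma~\ref{lem:walk}.

For large \(g\) we now know that \(\theta_K>1/3\) for \(K\leq M\), and that
\(\theta_K<2/3\) for \(K\geq M\). By \eqref{eq:step}, the inequalities
\(\theta_K<1\) and \(\theta_{K+1}>0\) are equivalent. Hence
\(0<\theta_K<1\) for every \(K\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
We have \(\binom NM\asymp4^g/\sqrt g\), so the first assertion follows from
\eqref{eq:size}. The error after \(K\) terms is at least \(T_K/3\) for
\(K\leq M\). For \(K>M\) it equals \((1-\theta_{K-1})T_{K-1}\geq T_{K-1}/3\).
So \eqref{eq:size} also gives the lower bound. The last assertion is the
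first estimate in \eqref{eq:EM}.
\end{proof}

\section{A closed formula for the coefficients}\label{sec:closed}

From now on \(n\) is fixed, \(L=0\), and constants may depend on \(n\). The
polynomial \(V^\Theta_{h,m}(\ell)\) is homogeneous of degree \(2h-2\) in
\((\pi,\ell)\), with rational coefficients. So there are rational numbers
\(p_{k,j,a}\) such that
\[
 \Psi_k\Bigl(\frac u{2\pi};0^j\Bigr)=(2\pi)^kP_{k,j}(u),\qquad
 P_{k,j}(u)=\sum_{a=0}^kp_{k,j,a}u^{-a}.
\]
In particular, \(P_{0,j}=\delta_{j,0}\) and \(P_{1,j}=j!/(2u)\).

Substitute \(u=2\pi z\) in \eqref{eq:Tk} and move the contour to the lines
\(\operatorname{Re}u=\pm\pi/2\). The integrand is odd and decays
exponentially as \(|\operatorname{Im}u|\to\infty\). Its residue is therefore
\(1/\pi\) times its integral in \(y\) along \(u=\pi/2+iy\), and
\[
 T_k=\frac{\pi^{2g-4}}2\sum_{j=0}^n\binom nj\Gamma(X-k-j)
 \int_{\mathbb R}\frac{u^{n-j-1}P_{k,j}(u)}{\cosh^{X-k-j}y}\,dy .
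\]
By Theorem~\ref{thm:main}, the first \(K\) terms give \(V^\Theta_{g,n}\) with
relative error \(O_K(g^{-K})\). Put
\[
 U_l(u)=\sum_{k+j=l}(-1)^k\binom nju^{n-j-1}P_{k,j}(u).
\]
Dividing by the prefactor in \eqref{eq:known}, we obtain an identity of
asymptotic series:
\begin{equation}\label{eq:integral}
 1+\sum_{r\geq1}\frac{d_n^r}{g^r}=(2q)^{n-1}\sqrt{\frac g\pi}\,
 \sum_{l\geq0}\frac{\Gamma(X-l)}{\Gamma(X)}
 \int_{\mathbb R}\frac{U_l(\pi/2+iy)}{\cosh^{X-l}y}\,dy .
\end{equation}
By Laplace's method, the quantity
\[
 A_{l,b}=\sqrt{\frac g\pi}\,\frac{\Gamma(X-l)}{\Gamma(X)}
 \int_{\mathbb R}\frac{y^{2b}\,dy}{\cosh^{X-l}y}
\]
has an expansion in \(\mathbb Q[n][[g^{-1}]]\) with leading term
\((2b-1)!!\,(2g)^{-l-b}\). Expanding the powers of \(u=\frac\pi2(1+2iqy)\) in
\eqref{eq:integral} gives the closed formula
\begin{equation}\label{eq:closed}
 d_n^r=\sum_{\substack{k+j+b\leq r\\0\leq a\leq k}}(-1)^{k+b}\binom nj
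 \binom{n-1-j-a}{2b}p_{k,j,a}\,(2q)^{j+a+2b}\,[g^{-r}]A_{k+j,b}.
\end{equation}
The constant term of the right side of \eqref{eq:integral} is one. So this
argument also proves Theorem~\ref{thm:known}, including the constant
\(\pi^{-9/2}\).

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A term of \eqref{eq:closed} has degree \(e=j+a+2b\) in \(q\), and
\[
 e\leq k+j+2b\leq2r-(k+j).
\]
Thus \(e\leq2r\) and \(j+a\leq2r-e\). The second binomial coefficient is a
multiple of \(\prod_{i=j+a+1}^e(n-i)\), which proves the divisibility.

The value \(e=2r\) forces \(k=j=0\) and \(b=r\). This term has coefficient
\((-1)^r2^r(2r-1)!!\binom{n-1}{2r}\). Since \(P_{0,1}=0\), the value
\(e=2r-1\) forces \(k=a=1\), \(j=0\) and \(b=r-1\). This term has coefficient
\((-1)^r2^{r-2}(2r-3)!!\binom{n-2}{2r-2}\). These are the two expressions in
\eqref{eq:patterns}.
\end{proof}

\section{Growth of the coefficients}\label{sec:growth}

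We write \eqref{eq:integral} as a Laplace transform and locate the nearest
singularity of the integrand. For \(u\ne0\), put \(\rho=\min(|u|,\pi/2)\).

\begin{lemma}[Late terms at the cusp]\label{lem:U}
Locally uniformly in \(u\ne0\), we have \(U_l(u)=O(l!\sin^{-l}\rho)\).
Moreover, for large \(l\),
\begin{equation}\label{eq:U}
 U_l(u)=\sum_{i=0}^{n+4}\frac{\Gamma(l-i)}{2\pi}
 \Res_{v=0}\frac{B_i(u,v)\,dv}{\sin^{l-i}v}
 +O\bigl(\Gamma(l)\,l^{-4}\sin^{-l}\rho\bigr).
\end{equation}
Here each \((u+v)^2B_i\) is a Laurent polynomial independent of \(l\), and
\(B_0=-4(u+v)^{n-2}\).
\end{lemma}

\begin{proof}
By homogeneity, \(P_{k,j}(u)=\partial_x^j\Psi_k^S(u)|_{x=0}\) for
\(S(v)=\sin v-xv\). Each \(c_a\) is a series in \(x\) with nonnegative
coefficients, so \eqref{eq:late} may be differentiated. With \(l=k+j\), we
have \(\partial_x^j(\Gamma(k)S^{-k})|_{x=0}=\Gamma(l)v^j\sin^{-l}v\).
Positivity of the Laurent coefficients then gives
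\[
 \sum_{a=1}^ka\,|u|^{-a}\,\Gamma(k)\,\partial_x^jH_{k,a}\big|_{x=0}
 \leq k\,\Gamma(l)\rho^j\sin^{-l}\rho .
\]
The two assertions follow from \eqref{eq:late} with \(J=1\) and \(J=5\), and
the Leibniz rule. The factor \(\Gamma(l)\) arises only from \(Q_0\), which
does not depend on \(x\). Hence
\(B_0=\sum_j\binom nju^{n-j-1}v^{j-1}Q_0(u,v)=-4(u+v)^{n-2}\).
\end{proof}

For \(1\leq l<X\), the beta integral gives
\[
 \frac{\Gamma(X-l)}{\Gamma(X)\cosh^{X-l}y}
 =\frac1{\Gamma(l)}\int_{\cosh y}^\infty\sigma^{-X}(\sigma-\cosh y)^{l-1}d\sigma .
\]
Substitute \(\sigma=1+\eta\) and \(\cosh y=1+\eta p^2\). The \(l\)th term of
the sum in \eqref{eq:integral} becomes
\(\int_0^\infty(1+\eta)^{-X}b_l(\eta)\,d\eta\), where for \(l\geq1\)
\begin{equation}\label{eq:bl}
\begin{gathered}
 b_l(\eta)=\sqrt{2\eta}\int_{-1}^1\frac{U_l(u)s^{l-1}}{\Gamma(l)}\,
 \frac{dp}{\sqrt{1+\eta p^2/2}},\\
 s=\eta(1-p^2),\qquad
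 u=\frac\pi2+2i\operatorname{arsinh}\bigl(p\sqrt{\eta/2}\bigr).
\end{gathered}
\end{equation}
For \(l=0\), we have \(b_0=(u_+^{n-1}+u_-^{n-1})/\sqrt{\eta(2+\eta)}\), where
\(u_\pm\) are the values of \(u\) at \(p=\pm1\). Put \(b=\sum_{l\geq0}b_l\).

\begin{lemma}[The nearest singularity]\label{lem:singularity}
The function \(\sqrt\eta\,b(\eta)\) is holomorphic for \(|\eta|<1\). As
\(\eta\to1\) in this disc,
\[
 b''(\eta)=-2\pi^{n-3}(1-\eta)^{-2}+O(|1-\eta|^{-3/2}).
\]
\end{lemma}

\begin{proof}
For \(|\eta|<1\), comparison of Taylor series gives
\[
 |u-\pi/2|\leq2\arcsin\bigl(|p|\sqrt{|\eta|/2}\bigr)=\arccos(1-|\eta|p^2).
\]
Hence \(\sin\rho\geq1-|\eta|p^2\), and so \(|s|\leq|\eta|\sin\rho\). By
Lemma~\ref{lem:U}, the series for \(\sqrt\eta\,b\) converges locally
uniformly. The substitution \(p\mapsto-p\) shows that its terms are even in
\(\sqrt\eta\). This proves the first assertion.

Now let \(\eta\) lie in a small fixed neighbourhood of \(1\). Each \(b_l\) is
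holomorphic there. Since \(\operatorname{Re}u=\pi/2+O(|p||\eta-1|)\), we have
\(\sin\rho\geq1-p^2/2\), so again \(|s|\leq|\eta|\sin\rho\). The error in
\eqref{eq:U} thus contributes to \(b_l\) a holomorphic function of size
\(O(l^{-4}|\eta|^l)\). By Cauchy's estimate on discs of radius comparable to
\(1/l\), its second derivative is \(O(l^{-2})\) for \(|\eta|\leq1\) near
\(1\). These errors therefore make a bounded contribution to \(b''\).

The residue in \eqref{eq:U} is the coefficient of \(s^{l-i-1}\) in
\(B_i(u,\arcsin s)/\sqrt{1-s^2}\). Multiply the \(i\)th term of \eqref{eq:U}
by \(s^{l-1}/\Gamma(l)\) and sum over \(l\), for \(|s|<\sin\rho\). Up to a
polynomial in \(s\) and \(u^{\pm1}\), the sum is \(1/(2\pi)\) times an
\(i\)-fold primitive of this function with its polar part at \(s=0\) removed.
The pole \(\arcsin s=-u\) is absent when \(\operatorname{Re}u>1\) and
\(\operatorname{Re}s>-1/2\). Near \(s=1\), the function \(\arcsin s\) and the
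primitives with \(i\geq1\) are holomorphic in \(\sqrt{1-s}\). The total over
\(i\) thus has the form
\[
 (1-s)^{-1/2}\,\Xi\bigl(u,\sqrt{1-s}\bigr),\qquad
 \Xi\Bigl(\frac\pi2,0\Bigr)=\frac{B_0(\pi/2,\pi/2)}{2\pi\sqrt2}=-\sqrt2\,\pi^{n-3},
\]
where \(\Xi\) is holomorphic near
\(\{\operatorname{Re}u=\pi/2\}\times[0,1]\).

Insert this in \eqref{eq:bl} and put \(\delta=1-\eta\). Then
\(\operatorname{Re}\delta>0\) and \(1-s=p^2+\delta(1-p^2)\), so
\(|1-s|\asymp p^2+|\delta|\). The second \(\eta\)-derivative of the
integrand, including the factor \(\sqrt{2\eta}\), is therefore
\[
 -\tfrac32\pi^{n-3}(p^2+\delta)^{-5/2}+O\bigl((p^2+|\delta|)^{-2}\bigr).
\]
Since \(\int_{-1}^1(p^2+\delta)^{-5/2}dp=\frac43\delta^{-2}+O(1)\), the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put \(1+\eta=e^\zeta\) and
\[
 G(\zeta)=\zeta^{1/2}e^{(3-n)\zeta}\,b(e^\zeta-1)=\sum_{r\geq0}G_r\zeta^r .
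\]
Then \((1+\eta)^{-X}b\,d\eta=e^{-2g\zeta}\zeta^{-1/2}G(\zeta)\,d\zeta\).
Since \(b_l=O(\eta^{l-1/2})\) at zero, only finitely many \(l\) contribute to
each \(G_r\). Watson's lemma, applied to each term of \eqref{eq:integral},
gives
\begin{equation}\label{eq:watson}
 d_n^r=(2q)^{n-1}\frac{\Gamma(r+\frac12)}{2^r\sqrt{2\pi}}\,G_r .
\end{equation}

Let \(\zeta_0=\log2\). For \(|\zeta|\leq\zeta_0\) we have
\(|e^\zeta-1|\leq1\), with equality only at \(\zeta_0\). So \(G\) is
holomorphic near every other point of this closed disc. Integrating the
estimate of Lemma~\ref{lem:singularity} along horizontal segments shows that
\(b\) and \(b'\) are \(O(|1-\eta|^{-1})\) near \(\eta=1\). Hence, for
\(|\zeta|<\zeta_0\),
\[
 G''(\zeta)=-2\sqrt{\zeta_0}\,(\pi/2)^{n-3}(\zeta_0-\zeta)^{-2}
 +O(|\zeta_0-\zeta|^{-3/2}).
\]
Apply Cauchy's formula on the circle \(|\zeta|=(1-1/r)\zeta_0\). The error
contributes \(O(\sqrt r\,\zeta_0^{-r})\) to the coefficient of
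\(\zeta^{r-2}\). Therefore
\[
 G_r=-\frac2r\Bigl(\frac\pi2\Bigr)^{n-3}\zeta_0^{1/2-r}\bigl(1+O(r^{-1/2})\bigr).
\]
Substitution in \eqref{eq:watson} completes the proof.
\end{proof}

\appendix
\section{Exact and numerical checks}

These checks are not used in the proofs. Equation~\eqref{eq:gamma} gives
\[
 (\alpha_1,\alpha_2,\alpha_3)=\bigl(\tfrac14,\tfrac3{16},\tfrac5{16}\bigr),
 \qquad(\beta_1,\beta_2,\beta_3)=\bigl(-\tfrac18,0,\tfrac1{32}\bigr).
\]
For \(S=z-tz^3\), the two partitions of \(2\) in \eqref{eq:exact} contribute
\(3t/8\) and \(-3t/32\). Their sum \(9t/32\) agrees with
\(\langle\tau_1\rangle_2^\Theta=3/128\).

The first polynomials \(P_{k,0}\) are
\[
 1,\qquad\frac1{2u},\qquad\frac9{8u^2},\qquad\frac{57}{16u^3}+\frac9{16u}.
\]
Formula \eqref{eq:closed} gives
\[
\begin{gathered}
 d_n^1=\frac{5-2n}8-\frac q2-(n-1)(n-2)q^2,\\
 [q^2]d_n^2=\frac{6n^3-35n^2+59n-25}8,\qquad
 [q]d_n^3=-\frac{60n^2-380n+637}{256},
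\end{gathered}
\]
in agreement with the recursive computations of \cite{HLX}.

Finally, the table lists the values of \(\theta_K\) in \eqref{eq:main} for
\(n=0\) and \(K\leq g-1\), rounded to two decimals. They may be compared with
\(1-K/(2g-2)\).
\[
\begin{array}{c|c|cccc}
g&V^\Theta_{g,0}/\pi^{2g-2}&\theta_0&\theta_1&\theta_2&\theta_3\\\hline
2&3/64&0.88&0.47&&\\
3&111/512&0.93&0.74&0.50&\\
4&15031/4096&0.95&0.82&0.59&0.49
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{Alex} A.~Alexandrov, \emph{Cut-and-join description of generalized
Brezin--Gross--Witten model}, Adv. Theor. Math. Phys. \textbf{22} (2018),
1347--1399. arXiv:1608.01627.

\bibitem{Bender} E.~A.~Bender, \emph{An asymptotic expansion for the
coefficients of some formal power series}, J. London Math. Soc. (2)
\textbf{9} (1975), 451--458.

\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto,
\emph{Relations on \(\overline{\mathcal M}_{g,n}\) and the negative
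\(r\)-spin Witten conjecture}, Invent. Math. \textbf{241} (2025), 929--997.

\bibitem{Dingle} R.~B.~Dingle, \emph{Asymptotic Expansions: Their Derivation
and Interpretation}, Academic Press, 1973.

\bibitem{DN} N.~Do and P.~Norbury, \emph{Topological recursion on the Bessel
curve}, Commun. Number Theory Phys. \textbf{12} (2018), 53--73.

\bibitem{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori and
D.~Lewa\'nski, \emph{Resurgent large genus asymptotics of intersection
numbers}, arXiv:2309.03143.

\bibitem{EGGLS} B.~Eynard, E.~Garcia-Failde, P.~Gregori, D.~Lewa\'nski and
R.~Schiappa, \emph{Resurgent asymptotics of Jackiw--Teitelboim gravity and
the nonperturbative topological recursion}, arXiv:2305.16940.

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals,
Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{GPRS} L.~Griguolo, J.~Papalini, L.~Russo and D.~Seminara,
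\emph{Asymptotics of Weil-Petersson volumes and two-dimensional quantum
gravities}, SciPost Phys. \textbf{17} (2024), 156. Equation numbers refer to
arXiv:2402.07276.

\bibitem{GNYZ} J.~Guo, P.~Norbury, D.~Yang and D.~Zagier, \emph{Combinatorics
and large genus asymptotics of the Br\'ezin--Gross--Witten numbers},
arXiv:2412.20388.

\bibitem{Huang} X.~Huang, \emph{Large genus asymptotics of super
Weil-Petersson volumes}, arXiv:2501.07848.

\bibitem{HLX} X.~Huang, K.~Liu and H.~Xu, \emph{The super Weil-Petersson
asymptotic expansion and the coefficients}, arXiv:2611.06621.

\bibitem{JR} C.~V.~Johnson and J.~Rodrigues, \emph{Non-perturbative data for
Weil-Petersson volumes and intersection numbers using ordinary differential
equations}, arXiv:2601.03351.

\bibitem{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay Lectures on Highest
Weight Representations of Infinite Dimensional Lie Algebras}, World
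Scientific, 1987.

\bibitem{MMS} A.~Mironov, A.~Morozov and G.~W.~Semenoff, \emph{Unitary matrix
integrals in the framework of the generalized Kontsevich model}, Internat. J.
Modern Phys. A \textbf{11} (1996), 5031--5080.

\bibitem{MZ} M.~Mirzakhani and P.~Zograf, \emph{Towards large genus
asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct.
Anal. \textbf{25} (2015), 1258--1289.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{N1} P.~Norbury, \emph{A new cohomology class on the moduli space of
curves}, Geom. Topol. \textbf{27} (2023), 2695--2761.

\bibitem{N2} P.~Norbury, \emph{Enumerative geometry via the moduli space of
super Riemann surfaces}, J. Geom. Phys. \textbf{222} (2026), 105750.

\bibitem{OS} K.~Okuyama and K.~Sakai, \emph{JT supergravity and
Brezin--Gross--Witten tau-function}, arXiv:2007.09606.

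\bibitem{SW} D.~Stanford and E.~Witten, \emph{JT gravity and the ensembles of
random matrix theory}, Adv. Theor. Math. Phys. \textbf{24} (2020),
1475--1680.

\bibitem{Wang} Q.~Wang, Z.~Li, B.~Qiu, S.~Wang, Y.~Zhong, K.~Chen and R.~Xia,
\emph{Uniform large-genus asymptotics of Weil--Petersson volumes},
arXiv:2610.35492.

\end{thebibliography}
\end{document}
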